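\documentclass[reqno,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{A Short Proof that No Entropy is Lost\\at Type~I Singularities of the Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Abs}[1]{\Big\lvert #1\Big\rvert}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\CI}{C_{\mathrm{I}}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Minf}{M_\infty}
\newcommand{\finf}{f_\infty}
\newcommand{\ginf}{g_\infty}
\newcommand{\pinf}{p_\infty}
\newcommand{\ninf}{\nu_\infty}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{definition}
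\newtheorem*{rems}{Remarks}

\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Mantegazza and M\"uller proved that Perelman's $\sW$--entropy passes to the limit when rescalings of a closed Type~I Ricci flow converge to a gradient shrinking soliton. We give a short proof that needs no pointwise heat kernel bound, no Harnack inequality and no curvature assumption. A Poincar\'e inequality controls the zeroth order part of the entropy. The first order part is at most $n/2$ along the flow and equal to $n/2$ on the soliton, so Fatou's lemma forces it to converge. In the Type~I case, two maximum principle arguments then let us recover the existence and the non--flatness of the limit solitons.
\end{abstract}

\section{Introduction and Main Results}

Let $(M^n,g(t))$, with $t\in[0,T)$ and $T<\infty$, be a solution of Hamilton's Ricci flow $\partial_t g=-2\Rc$ on a closed connected manifold~\cite{Ham82}. The flow is of \emph{Type~I} if, for some $\CI>0$,
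\begin{equation}\label{TypeI}
\abs{\Rm}\leq\frac{\CI}{T-t}\quad\text{on }M\times[0,T).
\end{equation}
A point $p\in M$ is \emph{singular} if $\abs{\Rm}$ is unbounded on $U\times[0,T)$ for every neighborhood $U$ of $p$. The models for a Type~I flow near such a point are \emph{gradient shrinking Ricci solitons}, or \emph{shrinkers}: complete connected manifolds $(\Minf,\ginf)$ carrying a smooth function $\finf$ with
\begin{equation}\label{soliton}
\Rc_{\ginf}+\nabla^2\finf=\frac{\ginf}{2}.
\end{equation}
A shrinker is \emph{normalized} if the measure $(4\pi)^{-n/2}e^{-\finf}dV_{\ginf}$ has mass one.

Mantegazza and M\"uller~\cite{MM15} compared the flow with these models by means of Perelman's entropy~\cite{Per02},
\begin{equation*}
\sW(g,f,\tau):=\int\Big(\tau\big(\R+\abs{\nabla f}^2\big)+f-n\Big)\frac{e^{-f}}{(4\pi\tau)^{n/2}}\,dV_g.
\end{equation*}
We abbreviate $\sW(g,f):=\sW(g,f,1)$, so that $\sW(g,f,\tau)=\sW(g/\tau,f)$. Their test functions are the following.

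\begin{defn}[Kernels based at the singular time and $\sW$--density]\label{defkernel}
For $p\in M$ and $\sigma\in(0,T)$, let $u_{p,\sigma}$ be the solution of the adjoint heat equation $\partial_t u=-\Delta u+\R u$ on $M\times[0,\sigma)$ that tends to $\delta_p$ as $t\to\sigma$. Let $\sF_p$ be the set of smooth functions $f$ on $M\times[0,T)$ for which $[4\pi(T-t)]^{-n/2}e^{-f}$ is a locally smooth limit of kernels $u_{p,\sigma_i}$ with $\sigma_i\to T$. The \emph{$\sW$--density} and the \emph{limit $\sW$--density} at $p$ are
\begin{equation*}
\theta_p(t):=\inf_{f\in\sF_p}\sW(g(t),f(t),T-t),\qquad\Theta(p):=\lim_{t\to T}\theta_p(t).
\end{equation*}
\end{defn}

The function $\theta_p$ is non--decreasing by Perelman's formula~\eqref{Wformula} below, so the limit makes sense.

\begin{defn}[Rescaled sequences]\label{defseq}
A \emph{rescaled sequence} $(M,g_j,f_j,p_j)$ consists of points $p_j\in M$, metrics $g_j=g(t_j)/(T-t_j)$ with $t_j\in[0,T)$, and functions $f_j$, each of which is the time $t_j$ slice of some element of $\sF_{p_j}$. It is a \emph{blow--up at $p$} if $p_j=p$ for all $j$ and $t_j\to T$.
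\end{defn}

This covers the slices of both the dynamical and the sequential blow--ups of~\cite{MM15}, where $f_j$ is chosen to realize $\theta_{p_j}(t_j)$. Convergence to $(\Minf,\ginf,\finf,\pinf)$ is meant in the pointed Cheeger--Gromov sense. Thus the limit is complete and connected, and $\phi_j^*(g_j,f_j)\to(\ginf,\finf)$ in $C^\infty_{\mathrm{loc}}$, for some open embeddings $\phi_j$ into $M$ which send $\pinf$ to $p_j$ and whose domains exhaust $\Minf$.

We reprove the three theorems of~\cite{MM15}. The convergence to a shrinker in the first one and the non--flatness in the second go back to Naber~\cite{Nab10} and Enders--M\"uller--Topping~\cite{EMT11}.

\begin{thm}[Blow--ups converge to shrinkers]\label{thmshrinker}
Assume~\eqref{TypeI} and let $p\in M$. Every blow--up at $p$ has a subsequence converging to a normalized shrinker.
\end{thm}

\begin{thm}[Non--flatness]\label{thmnonflat}
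Assume~\eqref{TypeI} and let $p$ be singular. Then no blow--up at $p$ converges to a flat manifold.
\end{thm}

The third theorem is the main result of~\cite{MM15} and the main object of this note. It is stated there for Type~I flows, but our proof does not use this hypothesis.

\begin{thm}[No loss of entropy]\label{noloss}
Let $(M,g(t))$, $t\in[0,T)$, be any closed Ricci flow with $T<\infty$. If a rescaled sequence $(M,g_j,f_j,p_j)$ converges to a shrinker $(\Minf,\ginf,\finf,\pinf)$, then the shrinker is normalized, the integral defining its entropy converges absolutely, and
\begin{equation*}
\sW(\ginf,\finf)=\lim_{j\to\infty}\sW(g_j,f_j).
\end{equation*}
If moreover~\eqref{TypeI} holds and the sequence is a blow--up at $p$, then $\sW(\ginf,\finf)=\Theta(p)$.
\end{thm}

The difficulty is that $\Minf$ may be noncompact, while the convergence is only local. In~\cite{MM15}, one inequality comes from Perelman's differential Harnack inequality and the growth estimates for shrinkers~\cite{CZ10,HM11}. The other comes from a Gaussian upper bound for the kernels, which in turn rests on a reduced length estimate, no local collapsing, the concentration inequality of Hein and Naber~\cite{HN14} and a mean value inequality. Pointwise Gaussian bounds also underlie Hallgren's extension to Type~I scalar curvature~\cite{Hal20} and the analogous results for ancient flows~\cite{Zha17,MZ21,CMZ21}. For general flows and possibly singular limits, convergence of entropies is part of the much deeper theory of Bamler~\cite{Bam20a,Bam20b}; see also Fang--Li~\cite{FL25}.

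Our argument runs as follows. With $d\nu_j:=(4\pi)^{-n/2}e^{-f_j}dV_{g_j}$, write
\begin{equation}\label{split}
\sW(g_j,f_j)=E_j+\int_M f_j\,d\nu_j-n,\qquad E_j:=\int_M\big(\R_{g_j}+\abs{\nabla f_j}^2\big)\,d\nu_j.
\end{equation}
A Poincar\'e inequality for $\nu_j$ shows that the mass and the mean of $f_j$ pass to the limit. For the energy $E_j$, Fatou's lemma and an inequality of Perelman give
\begin{equation*}
E_\infty\leq\liminf_{j\to\infty}E_j\leq\limsup_{j\to\infty}E_j\leq\frac n2.
\end{equation*}
But the trace of~\eqref{soliton} gives $E_\infty=n/2$. So the energy converges, and we never have to estimate its tails.

\begin{rems}\
\begin{enumerate}
\item The two inequalities just mentioned are known, and we include their short proofs. The Poincar\'e inequality is due to Hein and Naber~\cite{HN14}, who also used it to bound $f$ in $L^2$. The energy bound is~\cite[Proposition~1.2]{Per02}. Bamler~\cite[Section~5]{Bam20a} combined the two into the variance bound~\eqref{varf} below. What we have not found in the literature is that these facts alone imply Theorem~\ref{noloss}, because shrinkers saturate the energy bound.

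\item Apart from linear parabolic theory, the proof of entropy convergence quotes only Perelman's identity~\eqref{Eformula} and the monotonicity of $\min_M\R$. Theorem~\ref{thmshrinker} also uses the identity~\eqref{Wformula}, no local collapsing and Hamilton's compactness theorem.

\item The proofs of Theorem~\ref{thmnonflat} in~\cite{EMT11,MM15} depend on Perelman's pseudolocality theorem. We use an explicit barrier instead, in the spirit of the nondegeneracy theorem of Giga and Kohn~\cite{GK89} and of Chen's local curvature estimate~\cite{Che09}.
\end{enumerate}
\end{rems}

Section~\ref{secKernel} contains the estimates along the flow. Section~\ref{secLimit} treats limits of weighted manifolds and involves no flow. The theorems are deduced in Section~\ref{secProofs}. For the convergence of the entropy, only Lemma~\ref{twoineq} and Proposition~\ref{limitprop} are needed.

\section{The Adjoint Heat Kernels --- Estimates and Uniqueness}\label{secKernel}

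The kernels $u_{p,\sigma}$ are positive and have mass one at each time. Interior estimates for linear parabolic equations bound all derivatives of a solution on a compact set by its $L^1$ norm on a larger set. Hence the kernels subconverge as $\sigma\to T$. Any limit has mass one at each time, so it is positive by the strong maximum principle. In particular, $\sF_p$ is not empty.

Let $\Box:=\partial_t-\Delta$. If $u$ is a positive solution of the adjoint heat equation with mass one and $d\nu_t:=u\,dV_{g(t)}$, integration by parts gives
\begin{equation}\label{duality}
\frac{d}{dt}\int_M w\,d\nu_t=\int_M\Box w\,d\nu_t
\end{equation}
for every smooth $w$. Writing $u=(4\pi\tau)^{-n/2}e^{-f}$ with $\tau=T-t$, we also have Perelman's identities~\cite[Sections~1 and~3]{Per02},
\begin{align}
\frac{d}{dt}\int_M\big(\R+\abs{\nabla f}^2\big)\,d\nu_t&=2\int_M\abs{\Rc+\nabla^2f}^2\,d\nu_t,\label{Eformula}\\
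\frac{d}{dt}\,\sW(g(t),f(t),\tau)&=2\tau\int_M\Abs{\Rc+\nabla^2f-\frac{g}{2\tau}}^2d\nu_t.\label{Wformula}
\end{align}
Finally, every solution of $\Box h=0$ satisfies
\begin{equation}\label{bochner}
\Box h^2=-2\abs{\nabla h}^2,\qquad\Box\abs{\nabla h}^2=-2\abs{\nabla^2h}^2.
\end{equation}
The second identity is Bochner's formula, whose Ricci term is cancelled by the variation of the metric.

\begin{lemma}[Poincar\'e inequality~\cite{HN14} and energy bound~\cite{Per02}]\label{twoineq}
Let $f\in\sF_p$, $t\in[0,T)$, $\tau=T-t$ and $d\nu_t=(4\pi\tau)^{-n/2}e^{-f}dV_{g(t)}$. Then, for every $h\in C^\infty(M)$,
\begin{equation*}
\int_M h^2\,d\nu_t-\Big(\int_M h\,d\nu_t\Big)^2\leq2\tau\int_M\abs{\nabla h}^2\,d\nu_t.
\end{equation*}
Moreover, $E(t):=\int_M(\R+\abs{\nabla f}^2)\,d\nu_t\leq\frac{n}{2\tau}$.
\end{lemma}

\begin{proof}
Extend $h$ from time $t$ to a solution of $\Box h=0$ on $M\times[t,T)$. Fix $\sigma\in(t,T)$ and set $d\mu_r:=u_{p,\sigma}(\cdot,r)\,dV_{g(r)}$. By~\eqref{duality} and~\eqref{bochner}, we have $\int h\,d\mu_t=h(p,\sigma)$, the integral $\int\abs{\nabla h}^2d\mu_r$ is non--increasing in $r$, and
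\begin{equation*}
\int_M h^2\,d\mu_t-h(p,\sigma)^2=2\int_t^\sigma\!\!\int_M\abs{\nabla h}^2\,d\mu_r\,dr\leq2\tau\int_M\abs{\nabla h}^2\,d\mu_t.
\end{equation*}
Letting $\sigma\to T$ along the sequence that defines $f$ gives the first claim.

By~\eqref{Eformula}, the Cauchy--Schwarz inequality and $\int\Delta f\,d\nu_t=\int\abs{\nabla f}^2d\nu_t$,
\begin{equation*}
E'\geq\frac2n\Big(\int_M(\R+\Delta f)\,d\nu_t\Big)^2=\frac2nE^2.
\end{equation*}
We may assume $E(t)>0$. Then $0<\frac1{E(r)}\leq\frac1{E(t)}-\frac2n(r-t)$ for all $r\in(t,T)$, and letting $r\to T$ gives the second claim.
\end{proof}

The rest of this section concerns blow--ups at a fixed point of a Type~I flow. The next lemma is an instance of Bernstein's method; see~\cite[Lemma~3.1]{BZ17} and~\cite{Hua18} for related estimates.

\begin{lemma}[Heat equation on a Type~I flow]\label{heatlemma}
Assume~\eqref{TypeI}. There is a constant $D=D(n,\CI)$ with the following property. If $h$ is a smooth solution of $\Box h=0$ on $M\times[t_0,T)$ with $\abs{\nabla h}\leq1$ at time $t_0$, then $\abs{\nabla h}\leq1$ at all later times and
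\begin{equation*}
\int_{t_0}^T\max_M\abs{\partial_th}\,dt\leq D\sqrt{T-t_0}.
\end{equation*}
\end{lemma}

\begin{proof}
The gradient bound follows from~\eqref{bochner} and the maximum principle. After translating time, rescaling the flow parabolically and dividing $h$ by $\sqrt{T-t_0}$, we may assume $[t_0,T)=[0,1)$. The function $\psi(t):=t(1-t)$ satisfies $\psi'\leq1$ and $\psi\abs{\Rc}\leq K$ for some $K=K(n,\CI)$. Under the Ricci flow, $\Box\Delta h=2\langle\Rc,\nabla^2h\rangle$. Hence
\begin{equation*}
\Box\big(\psi(\Delta h)^2\big)\leq(\Delta h)^2+4K\abs{\Delta h}\abs{\nabla^2h}\leq2b\abs{\nabla^2h}^2,\qquad b:=\tfrac n2+2K\sqrt n.
\end{equation*}
By~\eqref{bochner}, $\psi(\Delta h)^2+b\abs{\nabla h}^2$ is a subsolution of the heat equation. It is at most $b$ initially, and hence at all times. Thus $\abs{\partial_th}=\abs{\Delta h}\leq\sqrt{b/\psi}$. Since $\int_0^1\psi^{-1/2}dt=\pi$, we can take $D=\pi\sqrt b$.
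\end{proof}

\begin{cor}[Uniqueness and location of the kernel]\label{unique}
Assume~\eqref{TypeI}. Then $\sF_p$ has exactly one element, and the corresponding measures satisfy
\begin{equation}\label{moment}
\int_M d_{g(t)}(p,\cdot)\,d\nu_t\leq D\sqrt{T-t}\quad\text{for all }t\in[0,T).
\end{equation}
\end{cor}

\begin{proof}
Let $h$ be as in Lemma~\ref{heatlemma}, with $t_0=t$. Then $h(p,\sigma)$ has a limit as $\sigma\to T$. By~\eqref{duality}, the measure $\nu_t$ of any element of $\sF_p$ satisfies
\begin{equation*}
\int_M h(\cdot,t)\,d\nu_t=\lim_{\sigma\to T}h(p,\sigma)\leq h(p,t)+D\sqrt{T-t}.
\end{equation*}
Every smooth function on $M$ is a multiple of such an $h(\cdot,t)$, so the equality determines $\nu_t$. The inequality gives~\eqref{moment}, because $d_{g(t)}(p,\cdot)$ is a uniform limit of smooth functions with gradient bounded by one.
\end{proof}

The minimization in Definition~\ref{defkernel}, which is used in~\cite{MM15,Hal20} to deal with possible non--uniqueness, is therefore unnecessary under~\eqref{TypeI}.

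\section{Smooth Limits and their $\sW$--Entropy}\label{secLimit}

We use the notation $\nu_j$ and $E_j$ of~\eqref{split}, also for $j=\infty$.

\begin{prop}[Convergence of mass, mean and energy]\label{limitprop}
Let $g_j$ be metrics and $f_j$ smooth functions on $M$ such that $(M,g_j,f_j,p_j)$ converges to $(\Minf,\ginf,\finf,\pinf)$. Suppose that there is $A\geq0$ such that, for all $j$,
\begin{gather}
\nu_j(M)=1,\qquad\R_{g_j}\geq-A,\qquad E_j\leq\frac n2,\label{hyp1}\\
\int_M h^2\,d\nu_j-\Big(\int_M h\,d\nu_j\Big)^2\leq2\int_M\abs{\nabla h}^2\,d\nu_j\quad\text{for all }h\in C^\infty(M).\label{hyp2}
\end{gather}
Then the following hold.
\begin{enumerate}
\item $\ninf(\Minf)=1$.
\item $\finf\in L^2(\ninf)$ and $\int f_j\,d\nu_j\to\int\finf\,d\ninf$.
\item If the limit is a shrinker, then $\R_{\ginf}$ and $\abs{\nabla\finf}^2$ are $\ninf$--integrable and $E_j\to E_\infty=n/2$.
\end{enumerate}
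\end{prop}

\begin{proof}
We identify compact subsets of $\Minf$ with their images under $\phi_j$ for large $j$. Exhausting $\Minf$ by such sets gives Fatou's lemma in the form
\begin{equation}\label{fatou}
\int_{\Minf}w\,d\ninf\leq\liminf_{j\to\infty}\int_Mw_j\,d\nu_j,
\end{equation}
for continuous functions $w_j\geq0$ converging locally uniformly to $w$. In particular, $m:=\ninf(\Minf)$ lies in $(0,1]$. Since $\Minf$ is complete, there are smooth compactly supported functions $\eta_k:\Minf\to[0,1]$ with $\eta_k=1$ on $B(\pinf,k)$ and $\abs{\nabla\eta_k}\leq1/k$. For fixed $k$ and large $j$, we regard $\eta_k$ as a function on $M$ by extending it by zero.

\emph{Point 1.} Take $h=\eta_k$ in~\eqref{hyp2} and let $j\to\infty$. This gives
\begin{equation*}
\int\eta_k^2\,d\ninf-\Big(\int\eta_k\,d\ninf\Big)^2\leq\frac{2}{k^2}.
\end{equation*}
As $k\to\infty$ we obtain $m-m^2\leq0$, so $m=1$.

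\emph{Point 2.} Let $a_j:=\int f_j\,d\nu_j$. By~\eqref{hyp2} and~\eqref{hyp1},
\begin{equation}\label{varf}
\int(f_j-a_j)^2\,d\nu_j\leq2\int\abs{\nabla f_j}^2\,d\nu_j\leq n+2A.
\end{equation}
Since $f_j-a_j$ has mean zero, the Cauchy--Schwarz inequality yields
\begin{equation}\label{mean}
\Abs{\int\eta_kf_j\,d\nu_j-a_j\int\eta_k\,d\nu_j}^2=\Abs{\int(1-\eta_k)(f_j-a_j)\,d\nu_j}^2\leq(n+2A)\Big(1-\int\eta_k\,d\nu_j\Big).
\end{equation}
For fixed $k$, the two integrals on the left converge as $j\to\infty$, the second to a positive number. So the sequence $a_j$ is bounded, and then~\eqref{varf} and~\eqref{fatou} show that $\finf\in L^2(\ninf)$. Let $a$ be the limit of any convergent subsequence of $a_j$. In~\eqref{mean}, let $j\to\infty$ along this subsequence and then let $k\to\infty$. By Point~1 and dominated convergence, $a=\int\finf\,d\ninf$.

\emph{Point 3.} Apply~\eqref{fatou} to $(\R_{g_j}+A)+\abs{\nabla f_j}^2$. Both summands are nonnegative, so $\R_{\ginf}$ and $\abs{\nabla\finf}^2$ are integrable. The constant $A$ cancels by Point~1, leaving
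\begin{equation}\label{squeeze}
E_\infty\leq\liminf_{j\to\infty}E_j\leq\limsup_{j\to\infty}E_j\leq\frac n2.
\end{equation}
The trace of~\eqref{soliton} is $\R_{\ginf}+\Delta\finf=n/2$. Multiplying by $\eta_k$ and integrating by parts, we find
\begin{equation*}
\int\eta_k\big(\R_{\ginf}+\abs{\nabla\finf}^2\big)\,d\ninf=\frac n2\int\eta_k\,d\ninf+\int\langle\nabla\eta_k,\nabla\finf\rangle\,d\ninf.
\end{equation*}
The last term is at most $\frac1k\lVert\nabla\finf\rVert_{L^2(\ninf)}$ in absolute value. Letting $k\to\infty$ gives $E_\infty=n/2$, so equality holds throughout~\eqref{squeeze}.
\end{proof}

\section{The Proofs of the Theorems}\label{secProofs}

\begin{proof}[Proof of Theorem~\ref{noloss}]
Since $\Box\R=2\abs{\Rc}^2\geq0$, the minimum of the scalar curvature does not decrease along the flow. Hence $\R_{g_j}=(T-t_j)\R_{g(t_j)}\geq-A$ with $A:=T\max_M\abs{\R_{g(0)}}$. Together with Lemma~\ref{twoineq} and scaling, this shows that every rescaled sequence satisfies~\eqref{hyp1} and~\eqref{hyp2}. By Proposition~\ref{limitprop}, the shrinker is normalized and each term of~\eqref{split} converges to its absolutely convergent counterpart on $\Minf$. This proves the first assertion.

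For a blow--up at $p$ of a Type~I flow, Corollary~\ref{unique} gives $\sW(g_j,f_j)=\theta_p(t_j)$, which tends to $\Theta(p)$.
\end{proof}

In the two remaining proofs we assume~\eqref{TypeI} and let $f$ be the unique element of $\sF_p$. Given a blow--up at $p$, we set $\tau_j:=T-t_j$ and, for large $j$,
\begin{equation*}
g_j(s):=\tau_j^{-1}g(T+\tau_js),\qquad f_j(s):=f(T+\tau_js),\qquad u_j(s):=\frac{e^{-f_j(s)}}{(4\pi\abs{s})^{n/2}},\qquad s\in[-3,0).
\end{equation*}
Then $g_j(s)$ is a Ricci flow with $\abs{\Rm}\leq\CI/\abs{s}$, and $u_j$ is a solution of its adjoint heat equation with mass one. The blow--up consists of the slices at $s=-1$.

\begin{proof}[Proof of Theorem~\ref{thmshrinker}]
By Perelman's no local collapsing theorem~\cite[Section~4]{Per02}, there is $\kappa>0$ such that any $g(t)$--ball of radius $r\leq\sqrt T$ on which $\abs{\Rm}\leq r^{-2}$ has volume at least $\kappa r^n$. With the curvature bound, this gives a uniform lower bound on the injectivity radii of $g_j(-1)$. Hamilton's compactness theorem~\cite{Ham95} states that complete pointed Ricci flows with uniformly bounded curvature and such an injectivity radius bound subconverge smoothly to a complete pointed Ricci flow. So, along a subsequence, $(M,g_j(s),p)\to(\Minf,\ginf(s),\pinf)$ for $s\in(-3,-\frac12)$.

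The functions $u_j$ have mass one, so by interior estimates a further subsequence converges locally smoothly to a solution $u_\infty\geq0$ of the adjoint heat equation on the limit. By~\eqref{moment}, at least half of the mass of $u_j(s)$ lies in $B_{g_j(s)}(p,2D\sqrt{\abs{s}})$. Thus no time slice of $u_\infty$ vanishes identically, and $u_\infty>0$ by the strong maximum principle. It follows that $f_j$ converges locally smoothly in space--time to a function $\finf$.

Points~1 and~2 of Proposition~\ref{limitprop} do not require the soliton equation, so they apply to the slices at $s=-1$. They show that the limit slice has mass one and that the numbers $\theta_p(t_j)\leq\int f_j(-1)\,d\nu_j-\frac n2$ are bounded above. The monotone function $\theta_p$ therefore has a finite limit at $T$. Rescaling~\eqref{Wformula} gives
\begin{equation*}
\int_{-2}^{-1}2\abs{s}\int_M\Abs{\Rc_{g_j(s)}+\nabla^2f_j(s)-\frac{g_j(s)}{2\abs{s}}}^2u_j(s)\,dV_{g_j(s)}\,ds=\theta_p(T-\tau_j)-\theta_p(T-2\tau_j)\longrightarrow0.
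\end{equation*}
The integrand is nonnegative and converges locally smoothly, so its limit vanishes on $\Minf\times[-2,-1]$. Since $u_\infty>0$, this is~\eqref{soliton} at $s=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmnonflat}]
The evolution equation of the curvature~\cite{Ham82} and Kato's inequality give $\Box\abs{\Rm}\leq c\abs{\Rm}^2$ wherever $\Rm\neq0$, with $c=c(n)$. Set
\begin{equation*}
L:=(c+7)\sqrt{\CI},\qquad\Lambda:=D+L+4.
\end{equation*}
Suppose that a blow--up at $p$ has a flat limit. Then we can fix $j$ so large that $\abs{\Rm}<\Lambda^{-2}$ on $B_{g_j(-1)}(p,\Lambda)$ at $s=-1$. From now on we work with this one flow $g_j(s)$, for $s\in[-1,0)$.

Let $d:=d_{g_j(-1)}(p,\cdot)$. Let $h$ solve $\Box h=0$ with smooth initial data satisfying $\abs{h-d}\leq1$ and $\abs{\nabla h}\leq1$ at $s=-1$, and put
\begin{equation*}
\rho:=D+3+L\sqrt{\abs{s}}-h,\qquad\text{so that}\qquad\abs{\nabla\rho}\leq1,\quad\Box\rho=-\frac{L}{2\sqrt{\abs{s}}}.
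\end{equation*}
We claim that $\rho_+^2\abs{\Rm}<1$ on $M\times[-1,0)$, where $\rho_+:=\max\{\rho,0\}$. This holds at $s=-1$, where $\rho\leq\Lambda-d$. If the claim fails, there are a first time $s>-1$ and a point $q$ at which $\rho_+^2\abs{\Rm}=1$. Near $(q,s)$ the function $\abs{\Rm}-\rho^{-2}$ is smooth, it is nonpositive up to time $s$, and it vanishes at $(q,s)$. Hence, at this point,
\begin{equation*}
\Box\rho^{-2}\leq\Box\abs{\Rm}\leq c\rho^{-4}.
\end{equation*}
On the other hand, the Type~I bound gives $\rho^{-2}=\abs{\Rm}\leq\CI/\abs{s}$ at $(q,s)$, and so
\begin{equation*}
\Box\rho^{-2}=-2\rho^{-3}\Box\rho-6\rho^{-4}\abs{\nabla\rho}^2\geq\Big(\frac{L\rho}{\sqrt{\abs{s}}}-6\Big)\rho^{-4}\geq(c+1)\rho^{-4}.
\end{equation*}
This contradiction proves the claim.

On the neighborhood $U:=\{d<1\}$ of $p$ we have $h\leq2$ at $s=-1$. By Lemma~\ref{heatlemma}, $h\leq D+2$ and hence $\rho\geq1$ on $U\times[-1,0)$. The claim now gives $\abs{\Rm}<1$ on this set. For the original flow, this means that $\abs{\Rm}<\tau_j^{-1}$ on $U\times[t_j,T)$, so $p$ is not singular.
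\end{proof}

\end{document}
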